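\documentclass[11pt,tbtags]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\hl}{\hat\lambda}
\newcommand{\hI}{\hat I}
\newcommand{\cZ}{\check Z}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\textup{\theenumi}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\title[Wiener's criterion and Kolmogorov's test]
{Wiener's criterion and Kolmogorov's test for generalized diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

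\begin{abstract}
We prove a Wiener criterion and a Kolmogorov--Petrovsky test for generalized
diffusions with an arbitrary locally finite speed measure. Both come from
two-sided estimates, with absolute constants, for the probability of hitting a
space-time set and of crossing a moving barrier. They characterize boundary
regularity of Feynman--Kac solutions in arbitrary bounded domains.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A generalized diffusion is a Brownian motion run with a clock given by a speed
measure $m$. The class contains diffusions and birth--death processes in
natural scale, as well as processes on Cantor sets. Ekstr\"om, Janson and Tysk
\cite{EJT} identified expected values of such processes with solutions of the
Cauchy problem for
\begin{equation}\label{pde}
2m(dx)\,U_t(x,t)=U_{xx}(x,t),
\end{equation}
and established their interior regularity. If the process is stopped at a
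moving barrier, the half-plane is replaced by a general domain, and one has to
decide at which boundary points the solution takes its prescribed values. In
probabilistic terms: which space-time sets does the process hit immediately?

For Brownian motion there are two classical answers. The integral test of
Kolmogorov and Petrovsky \cite{P}, see also \cite{Er,IM}, treats regions
bounded by a curve and refines the law of the iterated logarithm. Wiener's
criterion treats arbitrary sets; it is due to Landis \cite{La} in terms of
equilibrium potentials and to Evans and Gariepy \cite{EG} in terms of
capacities. Wiener criteria have since been found for many linear equations,
see \cite{FGL,TU,HT,JKL,Ga}, under hypotheses that give estimates of Gaussian
type for the fundamental solution. Motoo \cite{Mo} found the integral test at
infinity for positive recurrent diffusions, see also \cite{Wi}. Knight
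\cite{Kn} studied the local growth of general diffusions on the scale of local
time, and tests under heat kernel estimates are given in \cite{SW}. A general
speed measure has no scaling, no doubling property and no Gaussian estimates,
and to our knowledge neither answer has been available for it.

We obtain both. The Wiener criterion has the form used by Landis, but with new
shells, defined by conditional local time. The Kolmogorov test applies to
arbitrary barriers, and is expressed through solutions of the ordinary
differential equation $\psi''=2\la\psi m$. For reflecting or symmetric
processes and regular barriers it reduces to one integral, and it gives a law
of the iterated logarithm whose form does not depend on $m$. In the proofs,
Gaussian estimates are replaced by log-concavity properties of passage times,
which follow from the factorizations of Kent \cite{Ke} and Yamazato \cite{Y}.

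Section~\ref{S:prel} sets up the notation and lists the known facts that we
use. The results are stated in Section~\ref{S:main}. We prove the Wiener
criterion in Section~\ref{S:wiener}, the barrier estimate in
Section~\ref{S:barrier} and its corollaries in Section~\ref{S:upper}.
Section~\ref{S:dirichlet} treats the Dirichlet problem, and
Section~\ref{S:examples} gives two examples.

\section{Generalized diffusions in space-time}\label{S:prel}

Let $m$ be a nonnegative locally finite Borel measure on $\R$. We start the
process at a point of $\supp m$, which we take to be $0$. The support may be
bounded. We speak of the \emph{reflecting case} if $\supp m\subset[0,\infty)$.
The letters $c,C$ denote positive absolute constants, and $a\asymp b$ means
$cb\le a\le Cb$. Subsets of the plane are assumed Borel and measures complete,
so all events and suprema below are measurable.

Let $B$ be a Brownian motion from $0$ with local times $L^y_u$, normalized as
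occupation densities, and hitting times $H_y$. As in \cite{EHJT,EJT}, put
\[
\Gamma_u=\int_\R L^y_u\,m(dy),\qquad A_t=\inf\{u:\Gamma_u>t\},\qquad
X_t=B_{A_t}.
\]
The clock $\Gamma$ is continuous, positive for $u>0$, and tends to infinity.
The process
\[
Z_u=(B_u,\Gamma_u)
\]
is continuous and strong Markov. It traces the graph of $X$, together with
horizontal excursions into the gaps of $\supp m$. The \emph{birth time}
$\beta_u$ is the second coordinate of $Z$ at the last zero of $B$ before $u$.

We use three passage times. For $y\ge0$ let $\tau_y=\Gamma_{H_y}$, and let
$\theta_y$ be defined in the same way with $B$ replaced by a three-dimensional
Bessel process from $0$. Both are left-continuous in $y$ and have independent
increments. For $y\in\R$ let $T_y$ be the value of the clock when a Brownian
motion started at $y$ first hits $0$. Finally, define $\psi_\la$ and
$\chi_\la$ on $[0,\infty)$ by
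\begin{align*}
\psi_\la(y)&=1+2\la\int_{[0,y]}(y-x)\psi_\la(x)\,m(dx),\\
\chi_\la(y)&=y+2\la\int_{[0,y]}(y-x)\chi_\la(x)\,m(dx).
\end{align*}
The following facts are known.

\begin{enumerate}
\item\label{f:max}
We have $\tau_y\le t$ if and only if $\max_{u\le A_t}B_u\ge y$. For
$y\in\supp m$ this means that $X$ has reached $y$ by time $t$.

\item\label{f:krein}
The Green function on the diagonal, with or without killing at a point, is a
Stieltjes function $\la\mapsto a+\int_{[0,\infty)}(\la+\xi)^{-1}\sigma(d\xi)$
with $a\ge0$ and $\sigma\ge0$, see \cite{KK,KW}. In particular,
\[
\E\int_0^\infty f(\Gamma_u)\,dL^0_u=\int_0^\infty f(s)p(s)\,ds
\]
with a positive, non-increasing and convex function $p$, the transition
density from $0$ to $0$. The expected local time $G(s)=\int_0^sp$ is a concave
increasing bijection of $[0,\infty)$. We set $p=G=0$ on $(-\infty,0]$.

\item\label{f:prod}
We have $\E e^{-\la\theta_y}=y/\chi_\la(y)$, and in the reflecting case
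$\E e^{-\la\tau_y}=1/\psi_\la(y)$. The functions $\psi_\la(y)$ and
$\chi_\la(y)/y$ are Fredholm determinants $\prod_k(1+\la a_k(y))$, where
$a_1(y)\ge a_2(y)\ge\dots\ge0$ are the eigenvalues on $L^2([0,\infty),m)$ of
the kernels
\[
2\int_0^y1_{\{x\le r\}}1_{\{x'\le r\}}\,dr\quad\text{and}\quad
2xx'\int_0^y1_{\{x\le r\}}1_{\{x'\le r\}}\,\frac{dr}{r^2},
\]
respectively; see \cite{KK,Ke}. The kernels increase with $y$ as quadratic
forms. Hence each $a_k(y)$ is non-decreasing. The trace $\sum_ka_k(y)$ is
finite and continuous, and vanishes at $y=0$.

\item\label{f:yam}
For $y>0$ we have
\[
\E e^{-\la T_y}=\frac{g^0_\la(y,y)}{2y}\cdot\frac{y}{\chi_\la(y)},
\]
where $g^0_\la$ is the Green function with killing at $0$. By \ref{f:krein} and
\ref{f:prod}, $T_y$ is the sum of a variable with concave distribution function
on $[0,\infty)$ and of independent exponential variables, compare \cite{Y}.
Convolution preserves log-concavity, so $F_y(t)=\P(T_y\le t)$ is positive and
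log-concave on $(0,\infty)$. The same holds for $y\le0$.

\item\label{f:exc}
Under It\^o's measure, the height $r$ of a positive excursion has distribution
$dr/(2r^2)$, and given $r$ the excursion is a three-dimensional Bessel process
until it reaches $r$ (Williams). At a time chosen according to Lebesgue
measure, the position $y$ of the excursion has distribution $dy$, and the
reversed past is a Brownian motion from $y$ stopped at $0$ (Bismut). See
\cite[Section XII.4]{RY}. The second description and the compensation formula
give, for $\Phi\ge0$,
\begin{equation}\label{bismut}
\E\int_0^\infty\Phi(\beta_u,Z_u)\,du
=\iint\E\bigl[p(t-T_y)\,\Phi(t-T_y,(y,t))\bigr]\,dy\,dt.
\end{equation}

\item\label{f:lc}
A log-concave density on $\R$ with mean $0$ and variance $1$ is at most $1$,
is at least $c$ on $[-c,c]$, and gives mass at least $1/e$ to $(-\infty,0]$,
see \cite[Section 5]{LV}.
\end{enumerate}

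\section{A Wiener criterion and a Kolmogorov test}\label{S:main}

For $E\subset\R\times(0,\infty)$ let $R(E)=\P(Z_u\in E\text{ for some }u)$.
This is the equilibrium potential of $E$ at the origin.

\begin{definition}
For $y\in\R$ and $t>0$ let
\[
\rho(y,t)=\E\bigl[G(t-T_y)\mid T_y\le t\bigr],
\]
and let $S_n=\{(y,t):2^n\le\rho(y,t)<2^{n+1}\}$ for $n\in\Z$.
\end{definition}

Thus $\rho(y,t)$ is the expected local time at $0$ up to time $t$ of the process
started at $y$, given that it is positive. The law of $T_y$ is weakly
continuous in $y$ and has no atoms in $(0,\infty)$. Hence $\rho$ is continuous,
and $0<\rho(y,t)\le G(t)$.

\begin{theorem}[Wiener's criterion]\label{T:wiener}
Let $E\subset\R\times(0,\infty)$ and $W(E)=\sum_{n\in\Z}R(E\cap S_n)$. Then
\begin{equation}\label{quasi}
\frac{W(E)}{90+W(E)}\le R(E)\le W(E),
\end{equation}
where the left side is $1$ if $W(E)=\infty$. The probability that $Z_u\in E$
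for arbitrarily small $u$ is $0$ or $1$ according as
\begin{equation}\label{wiener}
\sum_{n\le0}R(E\cap S_n)
\end{equation}
converges or diverges. The same holds for arbitrarily large $u$, with the sum
taken over $n\ge0$.
\end{theorem}

To connect this with \eqref{pde}, let $D\subset\R^2$ be bounded and open. For
$\zeta=(x,t)$, let $\cZ$ under $\P^\zeta$ be the process whose first coordinate
is a Brownian motion from $x$ and whose second coordinate is $t$ minus the
clock of that motion. Let $\sigma=\inf\{u>0:\cZ_u\notin D\}$, and for
$g\in C(\partial D)$ put
\[
U_g(\zeta)=\E^\zeta g(\cZ_\sigma),\qquad\zeta\in D.
\]
A point $\zeta_0\in\partial D$ is \emph{regular} if $U_g(\zeta)\to g(\zeta_0)$
as $\zeta\to\zeta_0$ for every $g$. As in \cite{EJT}, equation \eqref{pde} means
that $\iint U\varphi_{xx}\,dx\,dt+2\iint U\varphi_t\,m(dx)\,dt=0$ for all test
functions $\varphi$.

\begin{theorem}\label{T:dirichlet}
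The function $U_g$ solves \eqref{pde} in $D$, and it is continuous at every
$(x,t)\in D$ with $x\in\supp m$. Any solution that is continuous on
$\overline D$ and equals $g$ on $\partial D$ coincides with $U_g$. A point
$(0,t_0)\in\partial D$ is regular if and only if \eqref{wiener} diverges for
\[
E=\{(y,s):s>0,\ (y,t_0-s)\notin D\}.
\]
\end{theorem}

By translation this covers all boundary points $(x_0,t_0)$ with
$x_0\in\supp m$. Near other points the equation is just $U_{xx}=0$.

We turn to barriers, where the answer can be made explicit. For
$E\subset(0,\infty)^2$ let
\[
Q(E)=\P\bigl(\tau_y\le t\text{ for some }(y,t)\in E\bigr).
\]
Put
\begin{equation}\label{KIz}
K(\la,y)=\log\psi_\la(y),\qquad I=K-\la K_\la,\qquad
z=\la\sqrt{-K_{\la\la}}.
\end{equation}
If $0<t<K_\la(0,y)$, there is a unique saddle point $\hl=\hl(y,t)>0$ with
$K_\la(\hl,y)=t$, and we set
\[
\hI(y,t)=I(\hl,y),\qquad q(y,t)=\frac{e^{-\hI(y,t)}}{z(\hl,y)}.
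\]
If $t\ge K_\la(0,y)$ we set $\hI(y,t)=0$. In both cases
$\hI=\sup_{\la\ge0}(K-\la t)$.

\begin{definition}\label{D:series}
For integers $j$ and $k\ge0$, the \emph{cell} $C_{jk}$ is the set of $(y,t)$
with
\[
\hI(y,t)\ge1,\qquad 2^j\le\hl(y,t)<2^{j+1},\qquad k\le I(2^j,y)<k+1.
\]
If $\hI\ge1$ on $E$, let
\[
\Sigma(E)=\sum_{j,k}\ \sup_{E\cap C_{jk}}q,
\]
with $\sup\emptyset=0$. Otherwise let $\Sigma(E)=\infty$. Define $\Sigma^*(E)$
in the same way with $\psi_\la(y)$ replaced by $\chi_\la(y)/y$. Finally, put
\begin{gather*}
V(\ell)=\int_0^\ell m([-y,y])\,dy,\\
E(s,r)=\{(y,t-s):(y,t)\in E,\ y\le r,\ t>s\},\\
J(E)=\int_0^\infty\!\!\int_0^\infty
\bigl(1\wedge\Sigma^*(E(V(\ell),r))\bigr)\,\frac{dr}{r^2}\,d\ell.
\end{gather*}
\end{definition}

The simpler quantity $\Sigma$ suffices if, for some $M<\infty$,
\begin{equation}\label{dom}
m([-y,0))\le M\,m([0,y])\qquad\text{for all }y>0.
\end{equation}
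This holds in the reflecting case and for every symmetric $m$.

\begin{theorem}\label{T:barrier}
For every $m$ and every $E\subset(0,\infty)^2$,
\begin{equation}\label{QJ}
Q(E)\asymp1\wedge J(E).
\end{equation}
If \eqref{dom} holds, then also $Q(E)\asymp1\wedge\Sigma(E)$, with constants
that depend only on $M$.
\end{theorem}

A Borel function $h:(0,\infty)\to(0,\infty)$ is an \emph{upper function} at $0$
(at $\infty$) if a.s.\ $\tau_{h(t)}>t$ for all small (large) $t$. When $h$ takes
values in $\supp m$, this says that the running maximum of $X$ is eventually
below $h$. A \emph{tail} of $h$ is a set $\{(h(t),t):t<\delta\}$, respectively
$\{(h(t),t):t>1/\delta\}$, with $\delta>0$.

\begin{corollary}[Kolmogorov's test]\label{C:test}
At either end, $h$ is an upper function if and only if $J(E)<\infty$ for some
tail $E$. Otherwise, a.s.\ $\tau_{h(t)}\le t$ for arbitrarily small (large)
$t$. Under \eqref{dom}, $J$ may be replaced by $\Sigma$.
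\end{corollary}

The classical test assumes that $h(t)/\sqrt t$ is monotone. The corresponding
assumption here is that $\hI$ is monotone along the barrier, which we now write
as $t=\phi(y)$.

\begin{corollary}\label{C:integral}
Assume \eqref{dom}. Suppose that $\hI(y,\phi(y))$ is at least $1$ and
non-decreasing for large $y$. Then the probability that $\tau_y\le\phi(y)$ for
arbitrarily large $y$ is $0$ or $1$ according as
\begin{equation}\label{integral}
\int q(y,\phi(y))\,
\frac{\int_0^y\psi_{\hl}'(x)^2\,dx}{\psi_{\hl}(y)^2}\,dy,
\qquad\hl=\hl(y,\phi(y)),
\end{equation}
converges or diverges at $\infty$. The same holds at $0$ if $\hI(y,\phi(y))$ is
at least $1$ and non-increasing for small $y$.
\end{corollary}

\begin{corollary}[Law of the iterated logarithm]\label{C:lil}
Assume \eqref{dom}. Then a.s., both as $y\to0$ and as $y\to\infty$,
\[
\limsup\frac{\hI(y,\tau_y)}{\log\bigl(e+|\log\hl(y,\tau_y)|\bigr)}=1,
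\]
where the ratio is $0$ when $\hI=0$.
\end{corollary}

\begin{remark}
The behavior at $0$ depends only on $m$ near $0$. After a change of scale,
Theorem~\ref{T:wiener} and Corollary~\ref{C:test} therefore decide it for every
regular one-dimensional diffusion without killing, started at an interior
point.
\end{remark}

\begin{remark}
We also obtain Petrovsky's criterion for \eqref{pde}. Let $h_\pm$ be continuous
and increasing with $h_\pm(0)=0$. Then the tip $(0,0)$ of
\[
\{(x,t):-1<t<0,\ -h_-(-t)<x<h_+(-t)\}
\]
is irregular if and only if $h_+$ and $h_-$ are upper functions at $0$ for $m$
and for its mirror image, respectively.
\end{remark}

\section{Hitting a space-time set}\label{S:wiener}

This section contains the proof of Theorem~\ref{T:wiener}. We first show that
the excursion through a point $(y,t)$ is, with probability at least $1/6$, born
at a time $s$ with $G(s)\asymp\rho(y,t)$.

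\begin{lemma}\label{L:birth}
For all $(y,t)$, with $\rho=\rho(y,t)$,
\[
\E\,p(t-T_y)\le6\,\E\bigl[p(t-T_y);\ \rho/8\le G(t-T_y)\le2\rho\bigr].
\]
\end{lemma}

\begin{proof}
Let $\xi$ have the law of $t-T_y$ given $T_y\le t$, so that $\rho=\E G(\xi)$.
By \ref{f:yam}, $\overline F(s):=\P(\xi\ge s)=F_y(t-s)/F_y(t)$ is log-concave
for $s\ge0$. On $[0,t)$ the variable $\xi$ has a density
$\eta(s)\overline F(s)$ with $\eta$ non-decreasing. Define $a<b<d$ by
\[
G(a)=\rho/8,\qquad G(b)=\rho/4,\qquad G(d)=2\rho.
\]
Then $b<t$. Moreover $\overline F(b)\ge1/2$. Indeed, otherwise
$\overline F(jb)\le2^{-j}$ for all integers $j\ge0$, so $\E\xi\le2b$, and
concavity of $G$ gives $\rho\le G(2b)\le2G(b)=\rho/2$. Consequently,
\[
\E[p(\xi);\xi<a]\le\eta(a)G(a)=\eta(a)\bigl(G(b)-G(a)\bigr)
\le2\,\E[p(\xi);a\le\xi\le b].
\]
By Markov's inequality $\P(\xi>d)\le1/2$. Since $p$ is non-increasing,
\[
\E[p(\xi);\xi>d]\le p(d)/2\le\E[p(\xi);\xi\le d].
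\]
Hence $\E p(\xi)\le2\,\E[p(\xi);\xi\le d]\le6\,\E[p(\xi);a\le\xi\le d]$.
\end{proof}

We use an elementary version of the last exit decomposition of \cite{Ch}. Mark
the times $u$ of an independent Poisson process of rate $\alpha$. Let
$O\subset\R\times(0,\infty)$ be bounded and open. There are finitely many
marked times with $Z_u\in O$. Let $b_O$ be the value of $\beta_u$ at the last
one, and let $b_O=\infty$ if there is none. Since $Z$ is continuous,
\begin{equation}\label{marks}
\P(b_O<\infty)\to R(O)\qquad\text{as }\alpha\to\infty.
\end{equation}
Let $w_O(y,t)$ be the probability that there is no such marked time when $Z$
starts at $(y,t)$, and let $\P_s$ refer to $Z$ started at $(0,s)$. Summing over
the marks, and using the Markov property and \eqref{bismut}, we get for every
interval $\mathcal I\subset[0,\infty)$
\begin{equation}\label{last}
\P_s(b_O\in\mathcal I)=\alpha\iint_Ow_O(y,t)\,
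\E\bigl[p(t-T_y-s);\ t-T_y\in\mathcal I\bigr]\,dy\,dt.
\end{equation}

\begin{lemma}\label{L:rho}
Almost surely, $\rho(Z_u)\to0$ as $u\to0$ and $\rho(Z_u)\to\infty$ as
$u\to\infty$.
\end{lemma}

\begin{proof}
The first claim follows from $\rho(Z_u)\le G(\Gamma_u)$. For the second, apply
\eqref{marks}, \eqref{last} and Lemma~\ref{L:birth} to bounded open subsets of
$\{\rho<r,\ t>T\}$. This gives
\[
R(\{\rho<r,\ t>T\})\le
6\,\P\bigl(G(\beta_u)\le2r\text{ and }\Gamma_u>T\text{ for some }u\bigr).
\]
Since $\beta_u\to\infty$ a.s., the right side tends to $0$ as $T\to\infty$, for
each $r$.
\end{proof}

\begin{lemma}\label{L:open}
Let $O_n\subset\{2^{n-1}<\rho<2^{n+1}\}$ be bounded open sets, for finitely many
$n$, and let $W=\sum_nR(O_n)$. Then $R(\bigcup_nO_n)\ge W/(90+W)$.
\end{lemma}

\begin{proof}
Let $s_k=G^{-1}(2^k)$. By concavity, $s_{k+1}\ge2s_k$. Put
\[
\mathcal A_n=\{s_{n-4}\le b_{O_n}\le s_{n+2}\},\qquad
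N=\sum_n1_{\mathcal A_n}.
\]
By \eqref{last} and Lemma~\ref{L:birth},
\begin{equation}\label{EN}
\E N\ge\frac16\sum_n\P(b_{O_n}<\infty).
\end{equation}

Since $p$ is convex, \eqref{last} shows that $s\mapsto\P_s(\mathcal A_n)$ is
convex on $[0,s_{n-4})$. It is bounded by $1$, so for all $s>0$
\[
\P_s(\mathcal A_n)\le\P(\mathcal A_n)+\bigl(1\wedge(s/s_{n-4})\bigr).
\]
Let $k$ be the least integer with $s_k\ge s$. Then $\P_s(\mathcal A_n)=0$ for
$n<k-2$. The error terms with $k-2\le n\le k+3$ add up to at most $6$, and those
with $n\ge k+4$ to at most $2$. Thus
\begin{equation}\label{restart}
\E_sN\le\E N+8.
\end{equation}

Let $u_0$ be the first marked time at which $Z$ is in $\bigcup_nO_n$. If there
is none, then $N=0$. Let $u_1$ be the first zero of $B$ after $u_0$. Suppose
that $\mathcal A_n$ occurs. If the last marked time in $O_n$ precedes $u_1$,
then $s_{n-4}\le\beta_{u_0}\le s_{n+2}$, and this holds for at most $7$ values
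of $n$. Otherwise $\mathcal A_n$ occurs also for the process after $u_1$. The
strong Markov property at $u_1$ and \eqref{restart} give
\[
\E N\le R\Bigl(\bigcup_nO_n\Bigr)\,(15+\E N).
\]
Now use \eqref{EN} and let $\alpha\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:wiener}]
The upper bound in \eqref{quasi} is subadditivity. For the lower bound, take
compact sets $E_n\subset E\cap S_n$ for finitely many $n$, and apply
Lemma~\ref{L:open} to their $\ep$-neighborhoods $O_n$. The range of $Z$ is
closed, so $R(\bigcup O_n)\to R(\bigcup E_n)\le R(E)$ as $\ep\to0$. By Choquet's
capacitability theorem \cite[Section I.10]{BG}, $R(E\cap S_n)$ is the supremum
of $R(E_n)$ over such $E_n$. This proves \eqref{quasi}.

If \eqref{wiener} converges, then a.s.\ only finitely many of the sets
$E\cap S_n$ with $n\le0$ are hit. Since $\rho(Z_u)\to0$, the set $E$ is not hit
for small $u$. If \eqref{wiener} diverges, then \eqref{quasi} shows that a.s.\
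$E\cap\{\rho<2^{-k}\}$ is hit, at a time $u_k$ say, for every $k$. The function
$u\mapsto\rho(Z_u)$ is continuous and positive on $(0,\infty)$ and tends to
infinity, so $u_k\to0$. By Lemma~\ref{L:rho}, the same argument applies at
infinity.
\end{proof}

\section{Crossing a barrier}\label{S:barrier}

We now prove Theorem~\ref{T:barrier}. Up to and including
Lemma~\ref{L:series}, $\tau_y$ stands either for the passage time in the
reflecting case or for $\theta_y$, and we drop the star from $\Sigma^*$. By
\ref{f:prod}, in both cases
\[
\E e^{-\la\tau_y}=e^{-K(\la,y)},\qquad K(\la,y)=\sum_k\log(1+\la a_k(y)).
\]
The cells will play the role of the sequence of times used by Erd\H os
\cite{Er}.

With $\omega(x)=x^2/(1+x)^2$, the functions in \eqref{KIz} are
\[
z^2=\sum_k\omega(\la a_k),\qquad
I=\sum_k\int_0^{a_k}\omega(\la a)\,\frac{da}{a},
\]
and they are continuous in $y$. For $y\le y'$ write
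$\Delta f(\la)=f(\la,y')-f(\la,y)$. Then
\begin{equation}\label{derivs}
\la I_\la=z^2,\qquad
\frac{d}{d\la}\frac{\Delta K(\la)}{\la}=-\frac{\Delta I(\la)}{\la^2}.
\end{equation}

\begin{lemma}\label{L:mono}
The functions $z^2$ and $\Delta I$ are non-decreasing in $\la$, while
$z^2/\la^2$ and $\Delta I/\la^2$ are non-increasing. Moreover,
\[
0\le\Delta(z^2)\le2\Delta I,\qquad z^2\le2I,\qquad I\ge\log(1+\la a_1)-1,
\]
and $I\ge1$ implies $z^2\ge1/4$.
\end{lemma}

\begin{proof}
We have $0\le x\omega'(x)\le2\omega(x)$ and
$\int_0^x\omega(v)\,dv/v=\log(1+x)-x/(1+x)$. This gives all claims but the
last. If $\la a_1\ge1$, then $z^2\ge\omega(1)=1/4$. Otherwise
$I\le\sum_k(\la a_k)^2/2\le2z^2$.
\end{proof}

We use Lemma~\ref{L:mono} freely below.

\begin{lemma}\label{L:point}
If $a_1(y)>0$, then for all $\la>0$ and $s\in\R$
\begin{equation}\label{chernoff}
\P(\tau_y\le s)\le e^{\la s-K(\la,y)}/z(\la,y).
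\end{equation}
If $\hI(y,t)\ge1$, then $\P(\tau_y\le t)\asymp q(y,t)$. If $\hI(y,t)<1$, then
$\P(\tau_y\le t)\ge c$.
\end{lemma}

\begin{proof}
Under the tilted measure $d\tilde\P=e^{-\la\tau_y+K}d\P$, the variable $\tau_y$
is a sum of independent exponentials with means $a_k/(1+\la a_k)$. So it has a
log-concave density with mean $K_\la$ and standard deviation $z/\la$. By
\ref{f:lc} this density is at most $\la/z$, and \eqref{chernoff} follows from
\[
\P(\tau_y\le s)=e^{\la s-K}\,
\tilde\E\bigl[e^{-\la(s-\tau_y)};\ \tau_y\le s\bigr].
\]
For $s=t$ and $\la=\hl$, the lower bound in \ref{f:lc} gives
$\P(\tau_y\le t)\ge c\,e^{-\hI}(1\wedge z^{-1})$. Here $z\ge1/2$ if $\hI\ge1$,
and $z\le\sqrt2$ if $\hI<1$. Finally, if $t\ge\E\tau_y$, then
$\P(\tau_y\le t)\ge1/e$ by \ref{f:lc}.
\end{proof}

\begin{lemma}\label{L:cell}
If $E$ is a bounded subset of one cell, then $Q(E)\le C\sup_Eq$.
\end{lemma}

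\begin{proof}
Let $\emptyset\ne E\subset C_{jk}$ and $\Lambda=2^j$. Let $y_1$ and $y_2$ be the
infimum and the supremum of $y$ over $E$. For $y\in[y_1,y_2]$ put
\[
\kappa_y(\la)=K(\la,y_2)-K(\la,y),\qquad
\xi_y=\tau_y+\kappa_y(\Lambda)/\Lambda.
\]
Since $I(\Lambda,y_2)-I(\Lambda,y)\le1$, formula \eqref{derivs} gives
\begin{equation}\label{slope}
\frac{\kappa_y(\Lambda)}{\Lambda}\le\frac{\kappa_y(\la)}{\la}+\frac1\Lambda,
\qquad\Lambda\le\la\le2\Lambda.
\end{equation}
Hence $\exp(-\Lambda(\xi_{y_2}-\xi_y))$ has mean $1$ and second moment
$\exp(2\kappa_y(\Lambda)-\kappa_y(2\Lambda))\le e^2$. By the Paley--Zygmund
inequality,
\begin{equation}\label{pz}
\P(\xi_{y_2}-\xi_y\le1/\Lambda)\ge c.
\end{equation}

Let $s=\sup_{(y,t)\in E}(t+\kappa_y(\Lambda)/\Lambda)$. If $\tau_y\le t$ for
some $(y,t)\in E$, then by left-continuity $\xi_{y'}<s+1/\Lambda$ for some
$y'\in[y_1,y_2]$ that is rational or equal to $y_1$. The process $\xi$ has
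independent increments and $\xi_{y_2}=\tau_{y_2}$. Stop at the first such $y'$
in a finite set, use \eqref{pz}, and let the set increase. This gives
\[
c\,Q(E)\le\P(\tau_{y_2}\le s+2/\Lambda).
\]
Choose $(y,t)\in E$ with $t+\kappa_y(\Lambda)/\Lambda\ge s-1/\Lambda$, and let
$\la=\hl(y,t)$. By \eqref{slope},
$\la(s+2/\Lambda)\le\la t+\kappa_y(\la)+8$. Therefore \eqref{chernoff} yields
\[
\P(\tau_{y_2}\le s+2/\Lambda)\le\frac{e^{8+\la t-K(\la,y)}}{z(\la,y_2)}
\le e^8q(y,t).\qedhere
\]
\end{proof}

The next lemma is the main step. It bounds the dependence between two cells in
terms of the distance between their indices.

\begin{lemma}\label{L:pair}
For $i=1,2$ let $(y_i,t_i)\in C_{j_ik_i}$, $q_i=q(y_i,t_i)$ and
$\mathcal E_i=\{\tau_{y_i}\le t_i\}$. If $j_1-j_2$ is even, then
\[
\P(\mathcal E_1\cap\mathcal E_2)\le
Cq_1q_2+C\sqrt{q_1q_2}\,e^{-c(|j_1-j_2|+|k_1-k_2|)}.
\]
\end{lemma}

\begin{proof}
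Assume $y_1\le y_2$, and let $\Delta$ refer to this pair. Write
$\tau_{(i)}=\tau_{y_i}$, $\la_i=\hl(y_i,t_i)$, $I_i=I(\la_i,y_i)$ and
$z_i=z(\la_i,y_i)$. Let $\la_-$, $\la_+$ and $\bar\la$ be the minimum, the
maximum and the mean of $\la_1,\la_2$. By independence of increments,
\[
Y=\exp\bigl(-\tfrac12\la_1(\tau_{(1)}-t_1)-\tfrac12\la_2(\tau_{(2)}-t_2)\bigr)
\]
satisfies
\begin{equation}\label{EY}
\E Y=e^{-(I_1+I_2)/2-H}=\sqrt{q_1q_2z_1z_2}\;e^{-H},
\end{equation}
where $H=H'+H''$ and
\begin{align*}
H'&=K(\bar\la,y_1)-\tfrac12K(\la_1,y_1)-\tfrac12K(\la_2,y_1)\\
&=\frac12\int_{\la_-}^{\la_+}\min(\la-\la_-,\la_+-\la)\,
\frac{z(\la,y_1)^2}{\la^2}\,d\la,\\
H''&=\Delta K(\la_2/2)-\tfrac12\Delta K(\la_2)
=\frac{\la_2}2\int_{\la_2/2}^{\la_2}\frac{\Delta I(\la)}{\la^2}\,d\la.
\end{align*}
Both terms are nonnegative, and
\begin{equation}\label{H2}
\Delta I(\la_2)\le4H.
\end{equation}

\emph{Case 1: $j_1=j_2$.} By \eqref{H2}, $|k_1-k_2|\le1+4H$. Also
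$z_2^2\le4z_1^2+8H\le Cz_1^2(1+H)$. Under $Y\,d\P/\E Y$ the law of $\tau_{(1)}$
is tilted by $\bar\la$, so its density is at most
$\bar\la/z(\bar\la,y_1)\le C\la_1/z_1$. Hence
\begin{align*}
\P(\mathcal E_1\cap\mathcal E_2)
&\le\E\bigl[Ye^{\la_1(\tau_{(1)}-t_1)/2};\mathcal E_1\bigr]\\
&\le\frac{C\,\E Y}{z_1}\le C\sqrt{q_1q_2}\,e^{-H/2},
\end{align*}
which proves the claim.

\emph{Case 2: $|j_1-j_2|\ge2$.} Now $\la_+\ge2\la_-$. On
$[5\la_-/4,3\la_+/4]$ the minimum in $H'$ is at least $\la/5$. This interval
contains $[5\la_+/8,3\la_+/4]$, where $z(\la,y_1)\ge c\,z(\la_+,y_1)$. The rest
of $[\la_-/2,\la_+]$ has bounded logarithmic length. Therefore
\begin{equation}\label{H1}
z(\la_+,y_1)^2\le CH,\qquad
I(\la_+,y_1)-I(\la_-/2,y_1)\le CH,
\end{equation}
where we used $\la I_\la=z^2$. By \eqref{H2} and \eqref{H1},
$z_1^2+z_2^2\le CH$. Since $Y\ge1$ on $\mathcal E_1\cap\mathcal E_2$, we get
from \eqref{EY}
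\begin{equation}\label{near}
\P(\mathcal E_1\cap\mathcal E_2)\le C\sqrt{q_1q_2}\,e^{-H/2}.
\end{equation}
Both $2^{j_1}$ and $2^{j_2}$ lie in $[\la_-/2,\la_+]$, so
\[
|k_1-k_2|\le1+\Delta I(2^{j_2})+|I(2^{j_2},y_1)-I(2^{j_1},y_1)|\le1+CH.
\]
Let $d=\log(\la_+/\la_-)$. By \eqref{near} we are done if $d\le C(1+H)$. This
holds if $I(\la_-,y_1)\ge1$, because then $z(\la,y_1)^2\ge1/4$ on
$[\la_-,\la_+]$ and \eqref{H1} applies. Otherwise $\la_-=\la_2$, and \eqref{H1}
gives $I_1\le1+CH$. So we are also done if $d\le2I_1$.

It remains to treat $\la_2<e^{-2I_1}\la_1$. With $x_k=\la_1a_k(y_1)$,
\[
\la_1(\E\tau_{(1)}-t_1)=\sum_k\frac{x_k^2}{1+x_k}\le(1+x_1)z_1^2
\le2I_1e^{I_1+1},
\]
and thus $\la_2(\E\tau_{(1)}-t_1)\le C$. Since
$\P(\tau_{(1)}\le\E\tau_{(1)})\ge1/e$, independence and \eqref{chernoff} give,
for every $s$,
\[
\P(\tau_{(2)}-\tau_{(1)}\le s)\le e\,\P(\tau_{(2)}\le s+\E\tau_{(1)})
\le Cq_2e^{\la_2(s+t_1-t_2)}.
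\]
Condition on $\tau_{(1)}$ and take $s=t_2-\tau_{(1)}$. Using $\la_2\le\la_1/2$
and tilting by $\la_1$, we obtain
\begin{align*}
\P(\mathcal E_1\cap\mathcal E_2)
&\le Cq_2\,\E\bigl[e^{\la_1(t_1-\tau_{(1)})/2};\mathcal E_1\bigr]\\
&=Cq_2e^{-I_1}\,\tilde\E\bigl[e^{-\la_1(t_1-\tau_{(1)})/2};\mathcal E_1\bigr]
\le Cq_1q_2.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{L:series}
For every $E\subset(0,\infty)^2$ we have $Q(E)\asymp1\wedge\Sigma(E)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:point} we may assume that $\hI\ge1$ on $E$. The upper bound
follows from Lemma~\ref{L:cell} and monotone convergence. For the lower bound,
choose finitely many points of $E$ in distinct cells, with all $j$ of the same
parity. Let $S=\sum_iq_i$ and $N=\sum_i1_{\mathcal E_i}$. Then $\E N\ge cS$ by
Lemma~\ref{L:point}. Lemma~\ref{L:pair} and $2\sqrt{q_iq_l}\le q_i+q_l$ give
$\E N^2\le C(S^2+S)$. Hence
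\[
Q(E)\ge(\E N)^2/\E N^2\ge c\,(1\wedge S).
\]
The supremum of $S$ over all such choices is at least $\Sigma(E)/2$.
\end{proof}

We return to a general speed measure. The next estimate is a form of Kac's
inequality, see \cite{KW}; we include the short proof.

\begin{lemma}\label{L:kac}
We have $G(V(\ell))\asymp\ell$ for $\ell>0$.
\end{lemma}

\begin{proof}
By concavity, the Green function $g_\la(0,0)=\int e^{-\la s}\,dG(s)$ lies
between $G(1/\la)/e$ and $G(1/\la)$. By the Dirichlet principle, its reciprocal
is the minimum of $\frac12\int f'^2\,dx+\la\int f^2\,dm$ over $f$ with
$f(0)=1$. Take $\la=1/V(\ell)$. The function $f=(1-|x|/\ell)^+$ shows that the
minimum is at most $2/\ell$. Conversely, if $f\le1/2$ somewhere in
$[-\ell,\ell]$, then the first term is at least $1/(8\ell)$. If not, the second
term is at least $1/(4\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:barrier}]
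Call an excursion of $B$ \emph{crossing} if, for some $(y,t)\in E$, it reaches
$y$ while $\Gamma\le t$. Then $Q(E)$ is the probability that there is a crossing
excursion. Let $\nu(s)$ be the It\^o measure of the excursions that are crossing
when born at time $s$. The function $\nu$ is non-increasing, and the expected
number of crossing excursions is
\[
\bar N=\int_0^\infty\nu(s)\,dG(s).
\]
Suppose first that $E\subset\{y\ge\ep,\ t\le1/\ep\}$, so that $\bar N<\infty$.
If the first crossing excursion ends at clock time $s_0$, the conditional
expected number of later ones is $\int\nu(s_0+s)\,dG(s)\le\bar N$. Hence
$\bar N\le Q(E)(1+\bar N)$. By monotone convergence, for every $E$,
\begin{equation}\label{QN}
Q(E)\asymp1\wedge\bar N.
\end{equation}

By \ref{f:exc} and Lemma~\ref{L:series} applied to $\theta$, for almost every
$s$
\[
\nu(s)\asymp\int_0^\infty\bigl(1\wedge\Sigma^*(E(s,r))\bigr)\,\frac{dr}{r^2}.
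\]
(Points with $t=s$ matter only if $\theta_y=0$ a.s., and then, for each $r$,
only for one value of $s$.) Since $\nu$ is non-increasing, Lemma~\ref{L:kac}
gives $\bar N\asymp\int_0^\infty\nu(V(\ell))\,d\ell$. As $V'>0$, it follows that
$\bar N\asymp J(E)$, which proves \eqref{QJ}.

Now assume \eqref{dom}, and let $m_+$ be the restriction of $m$ to
$[0,\infty)$. Then $0\in\supp m_+$, and $\nu$ and $\Sigma$ are the same for $m$
and $m_+$. By convexity,
$V_+(\ell)\le V(\ell)\le V_+((1+M)\ell)$. So $\bar N$, and by \eqref{QN} also
$Q(E)$, is comparable for the two measures, with constants depending only on
$M$. Lemma~\ref{L:series} for $m_+$ completes the proof.
\end{proof}

\section{Upper functions}\label{S:upper}

Here we derive the three corollaries. Constants may now depend on $M$. All the
events that there are crossings for arbitrarily small or large $t$ or $y$ have
probability $0$ or $1$. At $0$ this is Blumenthal's law. At infinity, cut $B$
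into i.i.d.\ pieces at the times when $L^0$ exceeds $1,2,\dots$. Permuting
finitely many pieces changes neither $\tau_y$ for large $y$ nor
$\max_{u\le A_t}B_u$ for large $t$, so the Hewitt--Savage law applies.

From now on $K=\log\psi_\la$. Under \eqref{dom} we have $a_1(y)>0$ for $y>0$,
and $a_1(y)\to\infty$ as $y\to\infty$. Hence $I(\la,y)$ increases from $0$ to
$\infty$ in each variable. It follows that on each cell $y$ is bounded away from
$0$ and $\infty$. So is $t$, because
$1/(4\hl)\le z^2/\hl\le t\le K_\la(0,y)$.

\begin{proof}[Proof of Corollary~\ref{C:test}]
The probability of crossings at arbitrarily small (large) $t$ is the limit of
$Q(E)$ as the tail $E$ shrinks. By Theorem~\ref{T:barrier} and the zero--one
law, it suffices to show that if $J$, or $\Sigma$, is finite for one tail, then
it tends to $0$. For $\Sigma$ this holds because each cell is eventually missed.
For $J$ it follows by dominated convergence once each set $E(s,r)$ with $s>0$ is
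eventually empty. This is clear at $0$, and it holds at infinity if
$h(t)\to\infty$. If instead $h(t_n)\le r_0$ for some $t_n\to\infty$, then
$\Sigma^*(E(s,r))=\infty$ for all $s$ and all $r\ge r_0$, so $J=\infty$ for
every tail.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:integral}]
Write $\dot\psi=\partial_\la\psi_\la$. The equation $d\psi'=2\la\psi\,dm$, with
$\psi'(0-)=0$, gives
\[
d(\dot\psi'\psi-\psi'\dot\psi)=2\psi^2\,dm,\qquad
d(\psi\psi')=\psi'^2\,dx+2\la\psi^2\,dm.
\]
Therefore
\[
I_y(\la,y)=\frac{\psi'}{\psi}-\la\,\partial_\la\frac{\psi'}{\psi}
=\frac{\int_0^y\psi_\la'(x)^2\,dx}{\psi_\la(y)^2}.
\]
In particular $I$ is $C^1$, and \eqref{integral} is $\int qw\,dy$ with
$w(y)=I_y(\hl(y,\phi(y)),y)$, a locally bounded function. By
Lemma~\ref{L:mono}, $I_y$ is non-decreasing and $I_y/\la^2$ is non-increasing
in $\la$.

If $(y,\phi(y))\in C_{jk}$, then $w(y)\le4I_y(2^j,y)$. So the integral of $w$
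over such $y$ is at most $4$. Hence if \eqref{integral} diverges, then
$\Sigma=\infty$ for every tail of the graph of $\phi$, and the probability is
$1$.

Suppose that \eqref{integral} converges. Fix $y^*$ near the end in question,
and define $\mu$ and $\phi^*$ by
\[
I(\mu(y),y)=\hI(y^*,\phi(y^*)),\qquad\phi^*(y)=K_\la(\mu(y),y).
\]
For $y$ between $y^*$ and that end, monotonicity gives
$\mu(y)\le\hl(y,\phi(y))$, and so $\phi(y)\le\phi^*(y)$. For these $y$,
\begin{equation}\label{level}
|(\log\mu)'(y)|=I_y(\mu,y)/z(\mu,y)^2\le4w(y).
\end{equation}
Since $|\log\mu|\to\infty$ at both ends, $\int w\,dy$ diverges at the end in
question.

Consider an interval that extends from $y^*$ towards this end and on which
$\int w\,dy\le2$. By \eqref{level}, $\mu\asymp\mu(y^*)$ on it. For
$\la\asymp\mu(y^*)$ we thus have $I_y(\la,y)\le Cw(y)$, so $I(\la,\cdot)$ and
$z(\la,\cdot)^2$ vary by at most $C$. It follows that over this interval the
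graph of $\phi^*$ meets at most $C$ cells. Since $z\ge1/2$ on the graph, also
$q(y,\phi^*(y))\le Cq(y^*,\phi(y^*))$. By Theorem~\ref{T:barrier}, the
probability that $\tau_y\le\phi(y)$ somewhere in the interval is at most
$Cq(y^*,\phi(y^*))$.

Now divide a neighborhood of the end into consecutive intervals
$\mathcal I_1,\mathcal I_2,\dots$ with $\int_{\mathcal I_n}w\,dy=1$. Averaging
the last bound over $y^*\in\mathcal I_n$ gives
\[
\P\bigl(\tau_y\le\phi(y)\text{ for some }y\in\mathcal I_{n+1}\bigr)
\le C\int_{\mathcal I_n}qw\,dy.
\]
By the Borel--Cantelli lemma, the probability in the corollary is $0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:lil}]
Let $l(\la)=\log(e+|\log\la|)$ and $E=\{\hI\ge(1+\ep)\,l(\hl)\}$ with
$0<\ep<1$. On $E\cap C_{jk}$ we have
\[
q\le2e^{-\hI}\le C\min\bigl(e^{-k},(1+|j|)^{-1-\ep}\bigr).
\]
Hence $\Sigma(E)<\infty$, and so $Q(E\cap\{|\log y|>r\})\to0$ as $r\to\infty$.
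Thus the upper limit is at most $1$ at both ends.

Conversely, let $(y_j,t_j)$ be the point with $\hl=2^j$ and $\hI=l(2^j)$. Then
$y_j\to\infty$ as $j\to-\infty$. Since $I\ge\log(1+\la a_1)-1$, also $y_j\to0$
as $j\to\infty$. These points lie in distinct cells, and
$q(y_j,t_j)\ge e^{-l(2^j)}/\sqrt{2l(2^j)}$, which is not summable in either
direction. So a.s.\ $\tau_{y_j}\le t_j$ infinitely often in both directions. In
that case $\la=\hl(y_j,\tau_{y_j})\ge2^j$, and for $|j|\ge2$
\[
\hI(y_j,\tau_{y_j})\ge l(2^j)+\tfrac14\log(\la/2^j)\ge l(\la).\qedhere
\]
\end{proof}

\section{The Dirichlet problem}\label{S:dirichlet}

We now deduce Theorem~\ref{T:dirichlet}. The arguments are the usual
probabilistic ones, with mollification in $t$ to make up for the lack of
smoothness in $x$. Below, $\eta$ is a smooth probability density with small
support near $0$, and $*$ denotes convolution in $t$.

\begin{lemma}\label{L:solves}
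The function $U_g$ solves \eqref{pde} in $D$.
\end{lemma}

\begin{proof}
Work on an open rectangle whose closure lies in $D$, and let $v=U_g*\eta$. All
$t$-derivatives of $v$ are bounded. By the strong Markov property and
invariance under translations in $t$,
\begin{equation}\label{mean}
v(\zeta)=\E^\zeta v(\cZ_T)
\end{equation}
for stopping times $T$ not exceeding the exit time from the rectangle. The same
holds for $v_t$. Stopping when the first coordinate hits a nearby level shows
that $v$ and $v_t$ are continuous.

Fix $(x,t)$. Let $\gamma$ be the value of the clock when the first coordinate
leaves $(x-\delta,x+\delta)$, and put
\[
e_\delta=\E\gamma=\int(\delta-|y-x|)^+\,m(dy).
\]
By the Markov property,
$\E\gamma^2\le2e_\delta\,\delta\,m([x-\delta,x+\delta])=o(1)\,e_\delta$ as
$\delta\to0$. Hence \eqref{mean} and Taylor's formula in $t$ give
\[
\tfrac12\bigl(v(x+\delta,t)+v(x-\delta,t)\bigr)-v(x,t)
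=\bigl(v_t(x,t)+o(1)\bigr)e_\delta.
\]
Let $\Phi''=2v_t(\cdot,t)m$ and $\Psi''=2m$. The corresponding second
differences of $\Phi$ and $\Psi$ are $(v_t(x,t)+o(1))e_\delta$ and $e_\delta$.
So for $\ep>0$ the continuous functions $\pm(v(\cdot,t)-\Phi)+\ep\Psi$ have, at
each point, nonnegative second differences for all small $\delta$. They are
therefore convex. Letting $\ep\to0$ shows that $v(\cdot,t)-\Phi$ is affine, that
is, $v_{xx}=2v_tm$. In the weak form of this equation, move the convolution to
the test function and let $\eta$ tend to a point mass.
\end{proof}

\begin{lemma}\label{L:unique}
If $U\in C(\overline D)$ solves \eqref{pde} in $D$ and $U=g$ on $\partial D$,
then $U=U_g$.
\end{lemma}

\begin{proof}
Near a compact rectangle in $D$, the function $v=U*\eta$ satisfies
$v_{xx}=2v_tm$ for each $t$. Multiply $v$ and $v_t$ by a smooth cutoff in $t$
that equals $1$ on the rectangle, and expand the products in Fourier series in
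$t$, with coefficients $c_k(x)$ and $d_k(x)$. Then $c_k''=2d_km$. The functions
$c_k$ and $d_k$, and hence $c_k'$, decrease rapidly in $k$, uniformly in $x$.
Applying the It\^o--Tanaka formula and the product rule term by term, we find
that inside the rectangle
\[
dv(\cZ_u)=v_x(\cZ_u)\,dB_u,
\]
since the terms with the clock cancel. Let $\eta$ tend to a point mass. It
follows that $U(\cZ_u)$ is a local martingale for $u<\sigma$. It is bounded and
continuous up to $\sigma$, so $U(\zeta)=\E^\zeta g(\cZ_\sigma)$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{T:dirichlet}]
By translation it suffices to consider $\zeta_0=(0,t_0)$. Let $T^\ep$ be the
first time at which the local time at $0$ exceeds an independent exponential
variable with mean $\ep$. Under $\P^{(x,t)}$ we have
$\cZ_{T^\ep}=(0,t-T_x-\gamma)$, where $\gamma$ is independent of $T_x$ and has a
law that does not depend on $(x,t)$. By \ref{f:krein} this law is dominated by
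$\ep^{-1}p(s)\,ds$. Since translation is continuous in $L^1$, the law of
$\cZ_{T^\ep}$ under $\P^\zeta$ is continuous at $\zeta_0$ in total variation.
Let $O$ be an open disc centered at $\zeta_0$, and let $a_\ep(\zeta)$ be the
probability of leaving $O$ by time $T^\ep$. Then
\[
\lim_{\ep\to0}\ \limsup_{\zeta\to\zeta_0}a_\ep(\zeta)=0.
\]

If $\zeta_0\in D$, take $O\subset D$. Then $U_g(\zeta)$ differs from
$\E^\zeta(1_OU_g)(\cZ_{T^\ep})$ by at most $2a_\ep(\zeta)\sup|g|$. Hence $U_g$
is continuous at $\zeta_0$.

Let $\zeta_0\in\partial D$. By Theorem~\ref{T:wiener}, under $\P^{\zeta_0}$ we
have $\sigma=0$ a.s.\ if \eqref{wiener} diverges, and $\sigma>0$ a.s.\
otherwise. In the first case let $f(\zeta)$ be the $\P^\zeta$-probability that
$\cZ$ meets the complement of $D$ before it leaves $O$. The complement is hit at
arbitrarily small positive times, so $\E^{\zeta_0}f(\cZ_{T^\ep})\to1$ as
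$\ep\to0$. For $\zeta\in D$,
\[
\P^\zeta(\cZ_\sigma\in O)\ge\E^\zeta f(\cZ_{T^\ep})-a_\ep(\zeta).
\]
Thus $\P^\zeta(\cZ_\sigma\in O)\to1$ as $\zeta\to\zeta_0$, for every $O$, and
$\zeta_0$ is regular.

In the second case take $g(\zeta)=|\zeta-\zeta_0|$. Since the clock is positive
at positive times, $\E^{\zeta_0}g(\cZ_\sigma)>0$. On $\{\sigma>1/n\}$, the
variable $U_g(\cZ_{1/n})$ is the conditional expectation of $g(\cZ_\sigma)$
given the path up to time $1/n$. By backward martingale convergence and
Blumenthal's law, it tends to $\E^{\zeta_0}g(\cZ_\sigma)\ne g(\zeta_0)$, while
$\cZ_{1/n}\to\zeta_0$. So $\zeta_0$ is not regular.
\end{proof}

\section{Examples}\label{S:examples}

We end by showing what the results say for two familiar processes.

\subsection{Brownian motion}
Let $m$ be Lebesgue measure. Then $G(s)=\sqrt{2s/\pi}$, and a direct
computation gives $\rho(y,t)\asymp\min(\sqrt t,\,t/|y|)$. With $v=y\sqrt{2\la}$
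we have
\[
\psi_\la(y)=\cosh v,\qquad I=\log\cosh v-\tfrac12v\tanh v,
\]
and the saddle point equation is $y^2/t=v/\tanh v$. So $\hI$ is a
non-decreasing function of $y^2/t$. Where $\hI\ge1$,
\[
\hI=\frac{y^2}{2t}+O(1),\qquad z^2\asymp\frac{y^2}t,\qquad I_y\asymp\frac yt.
\]
The integral \eqref{integral} is thus comparable to
\[
\int\phi(y)^{-1/2}\,e^{-y^2/(2\phi(y))}\,dy.
\]
This is the test of Kolmogorov and Petrovsky, written in the variable $y$.
Corollary~\ref{C:lil} becomes Khinchin's law of the iterated logarithm.

\subsection{Brownian motion with a sticky point}
Let $m$ be Lebesgue measure plus a unit mass at $0$, an example considered in
\cite{EJT}. Then $V(\ell)=\ell+\ell^2$ and $\E\theta_y=y^2/3$. Let $h$ be
non-decreasing and $E=\{(h(t),t):t<\delta\}$. The set $E(s,r)$ is empty unless
$s<\delta$ and $r\ge h(s)$. On the other hand, if $2s<\delta$ and
$h(2s)\le\min(r,\sqrt s)$, then $E(s,r)$ contains $(h(2s),s)$, and so
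$\Sigma^*(E(s,r))=\infty$. The values of $s$ with $h(2s)>\sqrt s$ contribute a
finite amount to $\int_0ds/h(2s)$. By Corollary~\ref{C:test}, $h$ is an upper
function at $0$ if and only if
\[
\int_0\frac{dt}{h(t)}<\infty.
\]
In particular, the tip of the domain $\{|x|<(-t)^a,\ -1<t<0\}$ is regular for
\eqref{pde} exactly when $a\ge1$. Without the point mass it is regular exactly
when $a\ge1/2$.

\end{document}
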